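\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Recovering the Cells of the Moment Polytope from Kirwan Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group with maximal torus $T$ act on a connected symplectic manifold $M$ with proper moment map $\Phi$. For a point $p$ of the moment polytope, let $I_p$ be the kernel of the restriction $H_T^*(M)\to H_T^*(\Phi^{-1}(p))$. We prove that $I_p\subseteq I_q$ if and only if $p$ lies in the closure of the cell of $q$. The ideals therefore determine the whole decomposition of the polytope into cells, with its closure relations. Goldin, Holm and Jeffrey showed that the ideals separate chambers when the group is a torus, $M$ is compact, the fixed points are isolated and the values are regular. We remove all four hypotheses.
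\end{abstract}

\maketitle

\section{Introduction}

Suppose that a compact connected Lie group $K$ acts on a connected symplectic manifold $(M,\omega)$ with a proper equivariant moment map
$$\Phi:M\longrightarrow\fk^*.$$
Fix a maximal torus $T$ and a closed Weyl chamber $\ft^*_+$. The set $\Delta:=\Phi(M)\cap\ft^*_+$ is convex and locally polyhedral. We call it the {\em moment polytope}, even when it is unbounded. For $p\in\Delta$ we consider the {\em Kirwan map} and its kernel,
$$\kappa_p:H^*_T(M)\longrightarrow H^*_T(\Phi^{-1}(p)),\qquad I_p:=\ker\kappa_p,$$
with real coefficients. The map $\kappa_p$ is onto \cite{Ki}. When $p$ is a regular value in the interior of $\ft^*_+$, its target is the cohomology ring of the reduced space $M_p=\Phi^{-1}(p)/T$. In this article we determine exactly when one of the ideals $I_p$ contains another.

Much is known about a single ideal. At a regular value it can be described through the residue formula of Jeffrey and Kirwan \cite{JK}. For torus actions, Tolman and Weitsman \cite{TW} found generators, and Goldin \cite{Go} related these to the geometry of $\Delta$. The abelian and nonabelian kernels are compared in \cite{ES}, \cite{Br} and \cite{JMW}. The dependence on $p$ was taken up by Goldin, Holm and Jeffrey \cite[Theorem 1.1]{GHJ}. They proved that if $K=T$, $M$ is compact and $M^T$ is finite, then two regular values have the same ideal precisely when they lie in the same chamber. Recently Buchstaber and Terzi\'c \cite{BT} have described the kernels for Grassmannians of $2$-planes in terms of the walls of the chamber. We know of no earlier extension of the theorem of \cite{GHJ}.

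A {\em wall} of $\Delta$ is a nonempty set $\Phi(N)\cap\ft^*_+$, where $N$ is a connected component of the fixed point set of a subtorus of $T$. Walls may have any dimension, and the trivial subtorus gives $\Delta$ itself. The {\em cell} of $q\in\Delta$ is the connected component containing $q$ of the set of points that lie on exactly the same walls as $q$. A {\em chamber} is a cell that lies on no wall other than $\Delta$. If $\Delta$ contains a regular value of $\Phi$, the chambers are the components of the set of regular values in $\Delta$. We write $\ft_m$ for the Lie algebra of the stabilizer of $m$ in $T$.

\begin{theorem}\label{th:main}
Let $K$ be a compact connected Lie group and $M$ a connected Hamiltonian $K$-manifold with proper moment map $\Phi$. For any $p,q\in\Delta$ the following are equivalent.
\begin{enumerate}
\item $I_p\subseteq I_q$.
\item The point $p$ lies in the closure of the cell of $q$.
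\item The vector $q-p$ annihilates $\ft_m$ whenever $\Phi(m)$ lies on the half-open segment $(p,q]$.
\end{enumerate}
Moreover, $I_p=I_q$ if and only if $p$ and $q$ lie in the same cell.
\end{theorem}

Nothing is assumed about the fixed point set. The points $p$ and $q$ may be singular values, and they may lie on the boundary of $\Delta$ or of the Weyl chamber. In Section~\ref{se:forms} we deduce a version in which the symplectic form varies as well.

The difficulty is to produce a class that vanishes on one level set and not on another. As in \cite{GHJ}, we use a Morse--Thom class attached to a wall that separates the two values. There the class is shown to survive by a residue computation at an isolated fixed point. We show instead that it can be chosen to restrict to the top class of the reduced space just beyond the wall. For nonabelian $K$, Morse theory produces a class carrying unwanted root factors, and we remove them with divided differences. Singular values are reduced to the generic case by a convexity argument in the local normal form.

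\begin{rem}
For compact $M$ the theorem also holds with rational or integer coefficients. It fails over finite fields, and it fails if $\Phi$ is not proper. See Section~\ref{se:examples}.
\end{rem}

\section{Background}

We identify $\fk^*$ with $\fk$ by an invariant inner product and write $\ft_+$ for the Weyl chamber. We put $Z_y=\Phi^{-1}(y)$ and $\Phi^\xi=\ip{\Phi}{\xi}$, so that $d\Phi^\xi=\omega(\xi_M,\cdot)$. The image of $d\Phi_m$ is $\fk_m^\perp$.

\subsection{Cross-sections and walls}\label{se:walls}

We use the convexity theorem in the form given in \cite[Theorems 1.1 and 1.2, and Section 3]{LMTW}. Part (b) is due to Sjamaar \cite{Sj}.

\begin{theorem}\label{th:convexity}
Let $M$ be a connected Hamiltonian $K$-manifold with proper moment map, and let $r\in\Delta$.
\begin{enumerate}
\item[(a)] The set $\Delta$ is closed, convex and locally polyhedral, and the fibers of $\Phi$ are connected.
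\item[(b)] The image of any $K$-invariant neighborhood of a point of $Z_r$ contains a neighborhood of $r$ in $\Delta$.
\item[(c)] If $U$ is a small ball about $r$ in $\fk_r$, the {\em cross-section} $R=\Phi^{-1}(U)$ is a Hamiltonian $K_r$-manifold with moment map $\Phi|_R$, and $K\times_{K_r}R\to M$ is an open embedding.
\item[(d)] There is an open face $\sigma$ of $\ft_+$ such that $\Delta\cap\sigma$ is dense in $\Delta$. The set $Y=\Phi^{-1}(\sigma)$ is a connected Hamiltonian $T$-manifold with moment map $\Phi|_Y$. If $r\in\sigma$, then $R$ is open in $Y$.
\end{enumerate}
\end{theorem}

By (c), statement (b) also holds for $K_r$-invariant neighborhoods in $R$. We write $K_\sigma$ for the common stabilizer of the points of $\sigma$. Let $A$ be the affine hull of $\Delta$, and let $\Delta^\circ\subseteq\sigma$ be the interior of $\Delta$ in $A$. Let $T_0$ be the identity component of the kernel of the $T$ action on $Y$. A vector $\xi\in\ft$ lies in $\ft_0$ exactly when $\Phi^\xi$ is constant on $Y$. Hence $A$ is a translate of $\ft_0^\perp\subseteq\ft$.

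By the slice theorem, a compact subset of $M$ meets only finitely many components of fixed point sets of subtori, and only finitely many algebras $\ft_m$ occur on it. So the walls form a locally finite family of closed sets. For $z\in\Delta$ and $m\in Z_z$, let $W_m$ be the wall given by the component through $m$ of the fixed point set of $\exp\ft_m$. Then
\begin{equation}\label{eq:wall}
z\in W_m\subseteq z+\ft_m^\perp .
\end{equation}
A wall that meets $\sigma$ either equals $\Delta$ or lies in a proper affine subspace of $A$, according as its subtorus does or does not act trivially on $Y$. The chambers are therefore open in $\Delta$, and their union is dense. Every element of $\fk_m\subseteq\fk_z$ is $K_z$-conjugate to an element of $\ft$, so $z$ is a regular value exactly when $\ft_m=0$ for all $m\in Z_z$. This justifies the description of the chambers in the introduction.

We also need the local normal form of Marle \cite{Mar} and Guillemin--Sternberg \cite{GS1}, applied to $R$.

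\begin{theorem}\label{th:normalform}
Let $m\in Z_r$, $G=K_r$ and $H=K_m$. There is a unitary representation $V$ of $H$, with quadratic moment map $\mu$, such that a $G$-invariant neighborhood of $m$ in $R$ is isomorphic to a neighborhood of the zero section in the Hamiltonian $G$-manifold
$$X=G\times_H(\fh^\perp\times V),\qquad \Phi_X[g,\eta,u]=r+g\cdot(\eta+\mu(u)).$$
Here $\fh^\perp$ is taken in $\fg$, and $X$ is the symplectic quotient of $T^*G\times V$ by $H$.
\end{theorem}

\subsection{Equivariant Morse theory}

We write $e(E)$ for the $T$-equivariant Euler class of $E$. The following lemma is \cite[Proposition 13.4]{AB} together with the Gysin sequence.

\begin{lemma}[Atiyah--Bott]\label{le:AB}
Let $E$ be a complex $T$-vector bundle over a compact $T$-manifold $F$. Suppose that $\xi\in\ft$ acts trivially on $F$ and has no zero weight on $E$. Then $e(E)$ is not a zero divisor in $H_T^*(F)$, and $H_T^*(F)$ surjects onto the equivariant cohomology of the sphere bundle of $E$.
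\end{lemma}

\begin{theorem}[Kirwan]\label{th:Kirwan}
Let $y\in\ft$ and $f=|\Phi-y|^2$.
\begin{enumerate}
\item[(a)] For small $\epsilon>0$, the restriction $H_T^*(\{f<\epsilon\})\to H_T^*(Z_y)$ is an isomorphism.
\item[(b)] Let $C$ be an open and closed subset of the critical set of $f$ on which $f$ takes the value $c$, and let $E\to C$ be the negative bundle of the Hessian. For every $b\in H_T^*(C)$ there is a class $\alpha\in H_T^*(M)$ that vanishes on $\{f<c\}$ and satisfies $\alpha|_C=b\,e(E)$.
\end{enumerate}
\end{theorem}

This is the equivariant perfection of the norm square of a moment map \cite[Sections 4, 5 and 10]{Ki}. See \cite{Sa} for proper moment maps and \cite{Le} for the deformation retraction behind (a). One applies it to the product of $M$ with the opposite of the orbit $K\cdot y$, which is $K\times_{K_y}M$, and obtains the statement in $K_y$-equivariant cohomology. One then extends scalars, using the natural isomorphism
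\begin{equation}\label{eq:scalars}
H_T^*(\,\cdot\,)=H_G^*(\,\cdot\,)\otimes_{H_G^*(pt)}H_T^*(pt)
\end{equation}
for a closed connected subgroup $G\supseteq T$. The ring $H_T^*(pt)$ is free over $H_G^*(pt)$. Part (a) gives the following.

\begin{corollary}\label{co:semicont}
Every $p\in\Delta$ has a neighborhood in $\Delta$ on which $I_p\subseteq I_y$.
\end{corollary}

\subsection{Divided differences}

The Weyl group acts on $H_T^*(M)$. Let $a$ be a simple root with reflection $s$, and let $K_s\supset T$ be the corresponding connected subgroup of semisimple rank one. For any $K_s$-space we have $H_T^*=H_{K_s}^*\oplus a\,H_{K_s}^*$, by \eqref{eq:scalars}. The {\em divided difference} is the operator $\partial_s(\alpha'+a\alpha'')=2\alpha''$. These operators go back to Bernstein--Gelfand--Gelfand and Demazure; see \cite{HS} for their action on equivariant cohomology. We have
\begin{equation}\label{eq:dd}
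a\,\partial_s\alpha=\alpha-s\alpha .
\end{equation}
Since $\partial_s$ commutes with restriction to $K_s$-invariant subsets,
\begin{equation}\label{eq:ddsupport}
\alpha|_{K_s\cdot E}=0\quad\Longrightarrow\quad(\partial_s\alpha)|_E=0
\end{equation}
for every $T$-invariant subset $E\subseteq M$.

To iterate \eqref{eq:ddsupport} we need a standard property of Schubert varieties, which is a case of Atiyah's convexity theorem for orbit closures \cite{At}.

\begin{lemma}\label{le:Schubert}
Let $y\in\ft_+$ and $z\in\ft$, and let $s_1,\dots,s_k$ be simple reflections. The maximum distance from $z$ to a point of $K_{s_k}\cdots K_{s_1}\cdot y$ is attained at a point $uy$, where $u$ is the product of a subword of $s_k\cdots s_1$.
\end{lemma}

\begin{proof}
We must minimize $\ip{\cdot}{z}$. In the flag variety $K\cdot y$, our set is the closed union of the Bruhat cells of these elements $u$. It is thus preserved by the gradient flow of $\ip{\cdot}{z}$, which is a one-parameter subgroup of the complexified torus. For generic $z$ every trajectory converges to a $T$-fixed point, and the claim follows. The general case follows by continuity.
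\end{proof}

\section{The Main Theorem and its Proof}

We first treat motion within a cell. For $v\in\ft$, call a point $r\in\Delta$ {\em $v$-regular} if $v\perp\ft_m$ for all $m\in Z_r$. Condition (3) of Theorem~\ref{th:main} says that every point of $(p,q]$ is $(q-p)$-regular.

\begin{prop}\label{pr:segment}
Let $J\subseteq\Delta$ be an interval parallel to $v$, all of whose points are $v$-regular. Then all points of $J$ have the same ideal and lie on the same walls.
\end{prop}

\begin{proof}
It is enough to work near one point $r\in J$. Put $G=K_r$, and let $m\in Z_r$ and $\zeta\in\fg_m$. If $g\in G$ and $g\zeta\in\ft$, then $g\zeta\in\ft_{gm}$, so $g\zeta\perp v$. By Kostant's convexity theorem \cite{Ko}, the projection of $\zeta$ to $\ft$ is a convex combination of such points $g\zeta$. Hence $v\perp\fg_m$ for all $m\in Z_r$.

Each $G$-orbit in $Z_r$ therefore carries a smooth one-form $\theta$ with
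$$\theta(\zeta_M)=\ip{v}{\zeta}\qquad\text{for all }\zeta\in\fg .$$
This identity is preserved if we pull back to an invariant tubular neighborhood of the orbit in the cross-section $R$, patch with a partition of unity, and average over $T$. We obtain a $T$-invariant form $\theta$ with this property near $Z_r$ in $R$. Since $\Phi$ is proper, we may shrink $U$ so that $\theta$ is defined on all of $R$.

The $T$-invariant vector field $\mathcal X$ on $R$ with $\omega(\cdot,\mathcal X)=\theta$ satisfies $d\Phi(\mathcal X)=v$. For small $|t|$, its flow is a $T$-equivariant isotopy that carries $Z_r$ onto $Z_{r+tv}$. The two level sets thus have the same ideal, and they meet the same components of the fixed point set of any subtorus.
\end{proof}

\begin{prop}\label{pr:cell}
The ideal $I_y$ is constant on each cell. If $p$ lies in the closure of the cell of $q$, then $I_p\subseteq I_q$.
\end{prop}

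\begin{proof}
Choose a ball about $y$ so small that every wall meeting it contains $y$. Let $y'$ be a point of this ball in the cell of $y$. If $\Phi(m)\in[y,y']$, then the wall $W_m$ contains $y$, and hence also $y'$. By \eqref{eq:wall}, $y'-y\perp\ft_m$. So $I_{y'}=I_y$ by Proposition~\ref{pr:segment}. Cells are connected, which proves the first claim. The second now follows from Corollary~\ref{co:semicont}.
\end{proof}

We turn to the implication (1)$\Rightarrow$(3). At the endpoint $q$ it follows from the nilpotence argument familiar from the localization theorem.

\begin{prop}\label{pr:endpoint}
If $I_p\subseteq I_q$, then $q$ is $(q-p)$-regular.
\end{prop}

\begin{proof}
Let $\eta\in H_T^2(M)$ be the equivariant extension of $[\omega]$ defined by the $\ft$-component of $\Phi-p$. On an orbit $T\cdot m$, whose equivariant cohomology is the polynomial ring on $\ft_m$, it restricts up to sign to the linear function $\ip{\Phi(m)-p}{\cdot}$. So $\eta$ vanishes on a tubular neighborhood of each $T$-orbit in $Z_p$. If $k$ such neighborhoods cover $Z_p$, then $\eta^k\in I_p\subseteq I_q$. Restricting to an orbit $T\cdot m\subseteq Z_q$ shows that $\ip{q-p}{\cdot}^k$ vanishes on $\ft_m$.
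\end{proof}

The interior of the segment takes more work. We begin with a generic segment, and we may assume that $\dim\Delta>0$.

\begin{definition}
A point $z\in\Delta^\circ$ is {\em critical} if $\ft_m\neq\ft_0$ for some $m\in Z_z$. Given $p\in\Delta$, a noncritical point $q\in\Delta^\circ\setminus\{p\}$ is {\em in general position} if $(p,q)$ contains only finitely many critical points, and for each such point $x$ there is a unit vector $\xi\in\ft_0^\perp$ with
\begin{equation}\label{eq:simple}
\ip{q-p}{\xi}>0\qquad\text{and}\qquad \ft_m\subseteq\ft_0\oplus\R\xi\quad\text{for all }m\in Z_x .
\end{equation}
\end{definition}

Points in general position are dense in $\Delta$. Indeed, consider the proper affine subspaces $z+\ft_m^\perp$ of $A$, where $z\in\Delta^\circ$, $m\in Z_z$ and $\ft_m\neq\ft_0$. Only finitely many of them arise from a bounded set of points $z$. Take $q\neq p$ outside all of them. Take it also outside the affine span of $p$ and $L$, for every $L$ of codimension at least two in $A$ that is one of these subspaces or an intersection of two of them. Then each critical point of $(p,q)$ lies on exactly one of the subspaces, and that subspace is a hyperplane transverse to the segment. We have excluded only countably many proper affine subspaces of $A$.

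\begin{prop}\label{pr:generic}
Let $p\in\Delta$ be arbitrary and let $q$ be in general position. If $(p,q)$ contains a critical point, then $I_p\not\subseteq I_q$.
\end{prop}

We fix notation for the proof. Let $x$ be the critical point of $(p,q)$ closest to $q$. Take $\xi$ as in \eqref{eq:simple} and put $\fs=\ft_0\oplus\R\xi$. Choose $x_-\in(p,x)$ and $x_+\in(x,q)$ so that $x$ is the only critical point of $[x_-,x_+]$. By Proposition~\ref{pr:segment}, $I_{x_+}=I_q$.

Let $Y^\xi$ be the zero set of $\xi_M$ in $Y$. Along $Y^\xi$ we have
$$TY=TY^\xi\oplus\nu^+\oplus\nu^-,$$
where the Hessian of $\Phi^\xi|_Y$ is positive definite on $\nu^+$ and negative definite on $\nu^-$. These are complex $T$-bundles on which $\xi$ has no zero weight, and $d\Phi$ vanishes on them. Put $F=Z_x\cap Y^\xi$. It is a nonempty compact manifold, because $\Phi$ has constant rank on $Y^\xi$ near $Z_x$. We restrict $\nu^\pm$ to $F$. Their ranks may vary from one component to another.

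The proposition is an immediate consequence of the next two lemmas. The first uses the usual picture of a wall-crossing \cite{GS2}, \cite{GK}, \cite{Ma}.

\begin{lemma}\label{le:survive}
There is a class $b\in H_T^*(F)$ such that no $\gamma\in I_{x_-}$ with $\gamma|_F=b\,e(\nu^-)$ belongs to $I_{x_+}$.
\end{lemma}

\begin{proof}
Put $B=\Phi^{-1}([x_-,x_+])$. At each point of $B$, the image $\ft_m^\perp$ of $d(\Phi|_Y)$ contains $\fs^\perp$. By \eqref{eq:simple}, the map $\Phi:Y\to A$ is therefore transverse to the segment, and $B$ is a compact $T$-manifold with boundary $Z_{x_-}\sqcup Z_{x_+}$. The function $\Phi^\xi|_B$ has critical set $F$, and $TB|_F=TF\oplus\nu^+\oplus\nu^-$. So it is a Morse--Bott function with a single critical level.

Let $D\subseteq B$ be the ascending manifold of $F$ for an invariant metric. It is a closed disc bundle of $\nu^+$, with normal bundle $\nu^-$. It meets $Z_{x_+}$ transversally in its sphere bundle $\Sigma$, and $B\setminus D$ deformation retracts onto $Z_{x_-}$. We have $\Sigma\neq\emptyset$. Otherwise $\Phi^\xi|_Y$ would have a local maximum along $F$, contradicting Theorem~\ref{th:convexity}(b) at the point $x\in\Delta^\circ$.

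The Thom isomorphisms give a commutative square
$$
\begin{array}{ccc}
H_T^*(F)&\xrightarrow{\ \cong\ }&H_T^*(B,B\setminus D)\\
\downarrow&&\downarrow\\
H_T^*(\Sigma)&\xrightarrow{\ \cong\ }&H_T^*(Z_{x_+},Z_{x_+}\setminus\Sigma).
\end{array}
$$
Let $\delta_b\in H_T^*(B)$ be the image of $b\in H_T^*(F)$. The classes $\delta_b$ are exactly the classes on $B$ that vanish on $Z_{x_-}$, and $\delta_b|_F=b\,e(\nu^-)$. The left vertical arrow is onto by Lemma~\ref{le:AB}. So the restrictions $\delta_b|_{Z_{x_+}}$ make up the whole kernel of
$$H_T^*(Z_{x_+})\longrightarrow H_T^*(Z_{x_+}\setminus\Sigma).$$

This kernel is not zero. The torus $T_0$ acts trivially on $Z_{x_+}$ and $T/T_0$ acts locally freely. Hence the map is the restriction $H^*(Q)\to H^*(Q\setminus(\Sigma/T))$ tensored with $H^*(BT_0)$, where $Q=Z_{x_+}/T$ is a compact connected symplectic orbifold. The top class of $Q$ is nonzero, and it vanishes on every proper open subset.

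Choose $b$ with $\delta_b|_{Z_{x_+}}\neq0$. If $\gamma\in I_{x_-}$, then $\gamma|_B=\delta_{b'}$ for some $b'$. If also $\gamma|_F=b\,e(\nu^-)$, then $b'=b$ by Lemma~\ref{le:AB}. Thus $\gamma\notin I_{x_+}$.
\end{proof}

For the second lemma we borrow two ideas. From the proof of the main theorem of \cite{TW} we take the device of replacing $\Phi^\xi$ by the squared distance to a remote point. The use of antisymmetrization to pass from abelian to nonabelian relations goes back to \cite{ES} and \cite{Br}.

\begin{lemma}\label{le:construct}
For every $b\in H_T^*(F)$ there is a class $\gamma\in I_p\cap I_{x_-}$ with $\gamma|_F=b\,e(\nu^-)$.
\end{lemma}

\begin{proof}
Put $y_0=x-\lambda\xi$ and $f=|\Phi-y_0|^2$. Since $\ip{x-p}{\xi}>0$, for large $\lambda$ we have
\begin{equation}\label{eq:ball}
|p-y_0|<\lambda\qquad\text{and}\qquad|x_--y_0|<\lambda .
\end{equation}
The vector $\xi$ is parallel to $A$, so it lies in the span of $\sigma$. Avoiding finitely many values of $\lambda$, we may therefore assume that $K_{y_0}=K_\sigma=K_x$. Let $\mathcal R$ be the set of positive roots $a$ with $\ip{a}{y_0}<0$. Each $a\in\mathcal R$ satisfies $\ip{a}{x}>0$ and $\ip{a}{\xi}>0$. If $K=T$, then $\mathcal R$ is empty and only Step 1 below is needed.

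\smallskip
{\em Step 1: a Morse--Thom class.} A point $m$ is critical for $f$ exactly when $\beta=\Phi(m)-y_0$ lies in $\fk_m$. So the points of $F$ are critical, with $f=\lambda^2$. We check that there are no other critical points $m$ near $F$. As $\beta\in\fk_m$ commutes with $\Phi(m)$, so does $y_0$. Hence $\Phi(m)\in\fk_\sigma$, and $m\in Y$ by Theorem~\ref{th:convexity}(d). Now $\beta\in\ft_m\subseteq\fs$, and $\beta\notin\ft_0$ because $\beta$ is close to $\lambda\xi$. So $m\in Y^\xi$, and since $m$ is near $F$ we get $\Phi(m)-x\perp\fs$. But $\Phi(m)-x=\beta-\lambda\xi\in\fs$. Thus $\Phi(m)=x$ and $m\in F$.

Next we find the negative bundle. On $Y$,
$$f=\lambda^2+|\Phi-x|^2+2\lambda\big(\Phi^\xi-\ip{x}{\xi}\big).$$
Along $F$, the Hessian of $f|_Y$ is therefore negative definite on $\nu^-$ and positive semidefinite on $TY^\xi\oplus\nu^+$. By Theorem~\ref{th:convexity}(c), the points near $F$ are uniquely of the form $\exp(\zeta)\cdot m$ with $m\in Y$ and $\zeta\in\fk_\sigma^\perp$ small. Since $\Phi(m)$ and $y_0$ commute,
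$$f(\exp(\zeta)\cdot m)=f(m)+\ip{[\zeta,\Phi(m)]}{[\zeta,y_0]}+O(|\zeta|^3).$$
For $m\in F$ the quadratic term is diagonal with respect to the root planes. On the plane of $a$ it has the sign of $\ip{a}{x}\ip{a}{y_0}$. The negative bundle is thus the sum of $\nu^-$ and the root planes of $\mathcal R$. Theorem~\ref{th:Kirwan}(b) gives a class $\alpha\in H_T^*(M)$ with
\begin{equation}\label{eq:alpha}
\alpha|_{\{f<\lambda^2\}}=0,\qquad \alpha|_F=b\,e(\nu^-)\prod_{a\in\mathcal R}a .
\end{equation}

\smallskip
{\em Step 2: definition of $\gamma$, and its vanishing.} Let $w$ be the shortest Weyl group element for which $y_1=wy_0$ lies in $\ft_+$. The positive roots that $w$ makes negative are those of $\mathcal R$. Choose a reduced word $w=s_k\cdots s_1$, with simple roots $a_k,\dots,a_1$, and put $w_j=s_j\cdots s_1$ and $w_0=1$. Then $\mathcal R$ consists of the $k$ roots $w_{j-1}^{-1}a_j$. Define
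$$\alpha_k=w\alpha,\qquad\alpha_{j-1}=\partial_{s_j}\alpha_j,\qquad\gamma=(-1)^k\alpha_0 .$$
Let $\mathcal B\subseteq\fk$ be the open ball with center $y_1$ and radius $\lambda$. The class $\alpha_k$ vanishes on $\Phi^{-1}(\mathcal B)$. By \eqref{eq:ddsupport}, for $z\in\ft$,
\begin{equation}\label{eq:vanish}
K_{s_k}\cdots K_{s_{j+1}}\cdot z\subseteq\mathcal B\quad\Longrightarrow\quad\alpha_j|_{Z_z}=0 .
\end{equation}
Recall that if $u\leq u'$ in the Bruhat order and $y\in\ft_+$, then $uy-u'y$ is a nonnegative combination of positive roots. As $y_1\in\ft_+$, this gives
\begin{equation}\label{eq:Bruhat}
|uy-y_1|\leq|u'y-y_1| .
\end{equation}
By Lemma~\ref{le:Schubert} and \eqref{eq:Bruhat}, every point of $K_{s_k}\cdots K_{s_1}\cdot y$ is within distance $|wy-y_1|=|y-y_0|$ of $y_1$. So \eqref{eq:ball} and \eqref{eq:vanish} show that $\gamma\in I_p\cap I_{x_-}$.

\smallskip
{\em Step 3: the restriction of $\gamma$ to $F$.} We claim that $ux\in\mathcal B$ whenever $u<w$. Indeed, $u\leq wr_a$ for the reflection $r_a$ in some $a\in\mathcal R$. Since $\ip{a}{x}>0>\ip{a}{y_0}$, inequality \eqref{eq:Bruhat} gives
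$$|ux-y_1|\leq|wr_ax-y_1|=|r_ax-y_0|<|x-y_0|=\lambda .$$
The set $K_{s_k}\cdots K_{s_{j+1}}\cdot w_{j-1}x$ is contained in
$$K_{s_k}\cdots K_{s_{j+1}}K_{s_{j-1}}\cdots K_{s_1}\cdot x .$$
A subword that omits $s_j$ has product $u<w$, so this set lies in $\mathcal B$ by Lemma~\ref{le:Schubert} and the claim. By \eqref{eq:vanish}, $\alpha_j$ vanishes on $Z_{w_{j-1}x}$. In other words, $w_{j-1}^{-1}\alpha_j$ vanishes on $Z_x$.

Apply $w_{j-1}^{-1}$ to the identity $a_j\alpha_{j-1}=\alpha_j-s_j\alpha_j$ of \eqref{eq:dd}, and restrict to $F\subseteq Z_x$. We obtain
$$(w_{j-1}^{-1}a_j)\cdot(w_{j-1}^{-1}\alpha_{j-1})|_F=-(w_j^{-1}\alpha_j)|_F\qquad(1\leq j\leq k).$$
Together these equations give $\big(\prod_{a\in\mathcal R}a\big)\,\gamma|_F=\alpha|_F$. The roots in $\mathcal R$ do not vanish on $\xi$, so by Lemma~\ref{le:AB} they are not zero divisors in $H_T^*(F)$. Cancelling them in \eqref{eq:alpha} leaves $\gamma|_F=b\,e(\nu^-)$.
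\end{proof}

This proves Proposition~\ref{pr:generic}. An arbitrary segment may meet walls of high codimension, or run along the boundary of the Weyl chamber. The last lemma shows that a failure of (3) inside such a segment cannot be perturbed away.

\begin{lemma}\label{le:persist}
Let $p,q\in\Delta$ and $v=q-p$. Suppose that some point of the open segment $(p,q)$ is not $v$-regular. Then $(p,q')$ contains a critical point for every $q'\in\Delta^\circ$ sufficiently close to $q$.
\end{lemma}

\begin{proof}
Let $r=p+t_0v$, with $0<t_0<1$, and $m\in Z_r$ be such that $v$ is not orthogonal to $\ft_m$. Any root that vanishes at $r$ vanishes on $v$, because $r$ is interior to a segment in $\ft_+$. So $v$ is fixed by $G=K_r$. Take the model $X$ of Theorem~\ref{th:normalform} at $m$, and let $\mathcal V$ be the open $G$-invariant set on which it is identified with $R$.

Scalar multiplication on $V$ induces a Hamiltonian circle action on $X$ that commutes with $G$. After normalization its moment map is $\rho[g,\eta,u]=|u|^2$. The manifold $X$ is connected and $(\Phi_X,\rho)$ is proper. Apply Theorem~\ref{th:convexity}(a) to $G\times S^1$, using the Weyl chamber of $G$ that contains $\ft_+$. The maps $(\eta,u)\mapsto(t^2\eta,tu)$ show that the resulting moment polytope is invariant under dilations centered at $(r,0)$. It is therefore a polyhedral cone. Let $\Gamma\subseteq\ft$ be its projection. The function
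$$\phi(y)=\min\{\rho(n):n\in X,\ \Phi_X(n)=y\},\qquad y\in\Gamma,$$
describes the lower boundary of the cone. So $\phi$ is the maximum of finitely many affine functions $\ell_i$, and $\phi(r)=0$.

By Theorem~\ref{th:convexity}(b), $\Gamma$ contains a neighborhood of $r$ in $\Delta$. The fiber of the proper map $(\Phi_X,\rho)$ over $(r,0)$ is the zero section. We may thus choose a neighborhood $\mathcal N\subseteq\Gamma$ of $r$ in $\Delta$ such that, for $y\in\mathcal N$, the minimum defining $\phi(y)$ is attained in $\mathcal V$. Fix $0<\epsilon<\min(t_0,1-t_0)$ so that $[r-\epsilon v,r+\epsilon v]$ lies in the interior of $\mathcal N$ relative to $\Delta$.

We have $\phi(r\pm\epsilon v)>0$. Otherwise $\pm\epsilon v\in G\cdot\fh^\perp$, and since $v$ is fixed by $G$ it would be orthogonal to $\fh\supseteq\ft_m$. Hence
$$\phi(r-\epsilon v)+\phi(r+\epsilon v)>2\phi(r).$$
Let $q'\in\Delta^\circ$ be close to $q$, and put $c(t)=p+t(q'-p)$ for $|t-t_0|\leq\epsilon$. This path lies in $\mathcal N\cap\Delta^\circ$. By continuity the strict inequality persists, so $\phi\circ c$ is not affine. It therefore has a corner. At the corresponding point $z=c(t)$, two of the affine functions, say $\ell_1$ and $\ell_2$, are both equal to $\phi(z)$ and have different slopes along $c$.

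Choose $n\in\mathcal V$ with $\Phi(n)=z$ and $\rho(n)=\phi(z)$. Then $n\in Y$, and a neighborhood of $n$ in $Y$ lies in $\mathcal V$. On this neighborhood
$$\rho\ \geq\ \phi\circ\Phi\ \geq\ \ell_i\circ\Phi\qquad(i=1,2),$$
with equality at $n$. So $\ell_1\circ\Phi$ and $\ell_2\circ\Phi$ have the same differential on $T_nY$, namely $d\rho$. The gradient $\zeta\in\ft$ of $\ell_1-\ell_2$ therefore lies in $\ft_n$. Since $\ip{q'-p}{\zeta}\neq0$, it does not lie in $\ft_0$. Thus $z$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $p\neq q$. If (3) holds, then $(p,q]$ lies in the cell of $q$ by Proposition~\ref{pr:segment}, which gives (2). Proposition~\ref{pr:cell} shows that (2) implies (1).

Assume (1). The point $q$ is $(q-p)$-regular by Proposition~\ref{pr:endpoint}. Suppose that some point of $(p,q)$ is not. Choose $q'$ in general position and close to $q$. By Corollary~\ref{co:semicont}, $I_p\subseteq I_q\subseteq I_{q'}$. By Lemma~\ref{le:persist}, $(p,q')$ contains a critical point. This contradicts Proposition~\ref{pr:generic}, so (3) holds.

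Finally, if $I_p=I_q$, then (3) holds in both directions, and $[p,q]$ lies in one cell by Proposition~\ref{pr:segment}. The converse is Proposition~\ref{pr:cell}.
\end{proof}

\section{Applications of the main theorem}

\subsection{Counting cells and chambers}

One purpose of \cite{GHJ} was to turn the counting of chambers into a problem about ideals. This can now be done for every compact connected group and for cells of every dimension.

\begin{corollary}\label{co:poset}
Every cell is convex, and its closure is a union of cells. The map $p\mapsto I_p$ induces an isomorphism from the set of cells, ordered by inclusion of closures, to the set $\{I_p:p\in\Delta\}$, ordered by inclusion. The chambers correspond to the maximal elements.
\end{corollary}

\begin{proof}
The last paragraph of the proof of Theorem~\ref{th:main} shows that the segment joining two points of a cell lies in that cell. The closure of the cell of $q$ is $\{p:I_p\subseteq I_q\}$, which gives the next two claims. A chamber is open, so it meets the closure of no other cell, and its ideal is maximal. The chambers have dense union, so by Corollary~\ref{co:semicont} every $I_p$ is contained in the ideal of a chamber.
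\end{proof}

The convexity statement is a by-product. It is familiar for the chambers of a torus action, and in geometric invariant theory \cite{DH}, \cite{Re}.

\subsection{Wall-crossing terms never cancel}

For regular values $p$ and $q$ in the interior of $\ft_+$, the formulas of Guillemin--Kalkman \cite{GK} and Martin \cite{Ma} express the difference between integrals over $M_p$ and $M_q$ as a sum of terms, one for each wall crossed. The formulas do not say whether this sum can vanish identically.

\begin{corollary}
Let $p,q\in\Delta$ be regular values in the interior of $\ft_+$ that lie in different chambers. Then the functionals $\int_{M_p}\kappa_p$ and $\int_{M_q}\kappa_q$ on $H_T^*(M)$ are linearly independent.
\end{corollary}

\begin{proof}
By surjectivity and Poincar\'e duality, $\int_{M_p}\kappa_p$ is nonzero and $I_p$ is the largest ideal on which it vanishes. The same holds for $q$. Proportional functionals would therefore give $I_p=I_q$.
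\end{proof}

\subsection{Varying the symplectic form}\label{se:forms}

In geometric invariant theory one varies the polarization and not only the level \cite{DH}, \cite{Th}. Theorem~\ref{th:main} covers this situation too, by a symplectic form of Thaddeus's master space construction \cite{Th}.

Let $M$ be compact and connected, and let $(\omega_0,\Phi_0)$ and $(\omega_1,\Phi_1)$ be two Hamiltonian structures for the same $K$ action. Put $\omega_t=(1-t)\omega_0+t\omega_1$ and $\Phi_t=(1-t)\Phi_0+t\Phi_1$. Assume that $\omega_t$ is nondegenerate for $0\leq t\leq1$. This is automatic if both forms are K\"ahler for one complex structure. Let
$$J_t=\ker\big(H_K^*(M)\to H_K^*(\Phi_t^{-1}(0))\big).$$

\begin{corollary}
Suppose that $\Phi_0^{-1}(0)$ and $\Phi_1^{-1}(0)$ are nonempty. Then $J_0\subseteq J_1$ if and only if $\Phi_1(m)-\Phi_0(m)$ annihilates $\fk_m$ whenever $\Phi_t(m)=0$ for some $0<t\leq1$.
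\end{corollary}

\begin{proof}
The pair $\tau=(\omega_1-\omega_0,\Phi_1-\Phi_0)$ is a closed equivariant two-form. Rational classes are dense in $H_K^2(M)$. So we may write $\tau=\sum_{j=1}^kc_j\tau_j$, where $c_j>0$, $\sum c_j=1$, and the closed equivariant forms $\tau_j=(\Omega_j,\Psi_j)$ have rational classes and are as close to $\tau$ as we like. For small $\delta>0$, the form $\omega_0+\sum s_j\Omega_j$ is then nondegenerate for all $s$ in the simplex
$$\Pi=\Big\{s\in\R^k:\ s_j\geq-\delta,\ \textstyle\sum s_j\leq1+\delta\Big\}.$$

Choose $n\geq 1$ so that the classes of the $n\tau_j$ are integral, and let $S=\R^k/(\frac1n\Z)^k$. An integral closed equivariant two-form is the equivariant curvature of an equivariant circle bundle \cite[Chapter 6 and Appendix C]{GGK}. So there is a $K$-equivariant principal $S$-bundle $P\to M$ with an invariant connection $(\theta_j)$ such that $d\theta_j=\Omega_j$ and $\theta_j(\zeta_P)=-\Psi_j^\zeta$ for $\zeta\in\fk$.

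Give $P\times\Pi$ the symplectic form $\omega_0+d(\sum s_j\theta_j)$, and let $S$ act by the inverse of the principal action. The moment map for $K\times S$ is $(\Phi_0+\sum s_j\Psi_j,\,s)$. Symplectic cutting along the boundary of $\Pi$ gives a compact Hamiltonian $(K\times S)$-manifold $\widehat M$, which is a $\C P^k$-bundle over $M$.

The level set of $\widehat M$ at $(0,tc)$ is the restriction of $P$ to $\Phi_t^{-1}(0)$. The map $H^*_{T\times S}(\widehat M)\to H^*_{T\times S}(P)=H_T^*(M)$ is onto, since classes can be pulled back from $M$. By \eqref{eq:scalars}, $I_{(0,tc)}$ is the preimage of $J_t\otimes_{H_K^*(pt)}H_T^*(pt)$. Hence $J_0\subseteq J_1$ if and only if $I_{(0,0)}\subseteq I_{(0,c)}$.

At a point of this level set over $m$, the infinitesimal stabilizer in $T\times S$ consists of the pairs $\big(\zeta,(-\Psi_j^\zeta(m))_j\big)$ with $\zeta\in\ft_m$. The vector $(0,c)$ annihilates it exactly when $\Phi_1(m)-\Phi_0(m)$ annihilates $\ft_m$. Since $\Phi_t^{-1}(0)$ is $K$-invariant, we may replace $\ft_m$ by $\fk_m$ in the resulting condition. The corollary now follows from the equivalence of (1) and (3).
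\end{proof}

\subsection{Coefficients and properness}\label{se:examples}

The implication (2)$\Rightarrow$(1) rests on an isotopy and a deformation retraction, so it holds with any coefficients. If $M$ is compact, its integral equivariant cohomology is finitely generated in each degree, and so is that of each level set, by the same retraction. The ideal $I_p$ is then obtained from the integral or rational kernel by tensoring with $\R$. An inclusion of integral or rational kernels thus implies (1), and Theorem~\ref{th:main} holds over $\Z$ and $\mathbb Q$.

It does not hold over $\mathbb F_\ell$. Let the circle act on $\C P^2$ with weights $0,\ell,2\ell$. The equivariant cohomology over $\mathbb F_\ell$ is $\mathbb F_\ell[u,h]/(h^3)$, where $u$ generates $H^2(BS^1)$ and $h$ is the hyperplane class. In either of the two chambers, a level set is a small sphere about an extremal fixed point, up to equivariant diffeomorphism. The class $h$ vanishes at that point. The Euler class of the tangent space also vanishes, so $\mathbb F_\ell[u]$ injects into the equivariant cohomology of the sphere. Both chambers therefore have kernel $(h)$.

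Properness cannot be dropped either. Let the circle act on $\C^2$ with moment map $|z_1|^2-|z_2|^2$. There are two chambers, separated by the critical value $0$. Every nonzero level set retracts onto a free orbit, so both chambers have the ideal $(u)\subset\R[u]$.

\end{document}
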